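\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\ud{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Winding and recurrence]{WINDING AND RECURRENCE OF CONFORMAL HAMILTONIAN FLOWS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allais and Arnaud proved that, for a Hamiltonian flow on a closed conformal symplectic manifold, almost every point is either recurrent or has a winding that tends to infinity, and not both. We give a short self-contained proof of their whole statement, including its topological and leafwise parts. The main step is a single change of variables in the finite volume of the manifold. It needs neither first-return maps nor a recurrence theorem.
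\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hamiltonian flow on a closed symplectic manifold preserves a finite volume, so almost all of its orbits are recurrent. On a conformal symplectic manifold $(M^{2n},\eta,\omega)$, in the sense of Vaisman \cite{Vaisman}, this is no longer true, and recurrent regions can coexist with attractors.

Allais and Arnaud \cite{AA} showed how to tell the two behaviours apart when $M$ is closed; see also the survey \cite[Section 4]{Arnaud}. If $(\varphi_t)$ is the flow of a Hamiltonian $H$, the {\sl winding} $r_t(x)$ is the integral of the Lee form $\eta$ along the orbit of $x$ between the times $0$ and $t$. They call $x$
\begin{itemize}
\item {\sl dissipative} if $|r_t(x)|\to+\infty$ as $t\to+\infty$;
\item {\sl conservative} otherwise.
\end{itemize}
Their main result \cite[Proposition 7]{AA} is Proposition \ref{prop:CD} below. It identifies conservative points with recurrent points, almost everywhere in $M$ and almost everywhere in each properly embedded leaf of an invariant foliation. It also shows that dissipative orbits accumulate on subsets of $\{H=0\}$ near which $\eta$ is not exact.

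The substantial implication is that almost every conservative point is recurrent. The only earlier proof known to us is that of \cite{AA}. It exhausts $\{H\neq0\}$ by compact sets, extracts from each one the points that come back infinitely often, and builds first-return maps on these subsets. These maps preserve the measure $\omega^n/H^n$, and Poincar\'e's recurrence theorem is applied to each of them.

We prove the contrapositive, for which none of these objects is needed. The non-recurrent points are covered by countably many sets $W$ whose images $\varphi_k(W)$, $k\in\Z$, are disjoint. The Jacobian of $\varphi_k$ is $e^{nr_k}$, so
\[
\int_W\sum_{k\in\Z}e^{nr_k}\,\omega^n=\sum_{k\in\Z}\vol(\varphi_k(W))\leq\vol(M),
\]
and therefore $r_k\to-\infty$ almost everywhere on $W$. The function $H$ does not appear in this step. The other parts of the proof are short too.
\begin{itemize}
\item The same sets $W$ settle the case of a leaf. The invariant volume of the leaf is given by an explicit formula, which replaces the construction in a neighbourhood of the leaf made in \cite[Proposition 5]{AA}.
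\item Non-exactness of $\eta$ near a limit set follows from evaluating a primitive along the orbit. This replaces a covering argument and the closing of a long orbit segment.
\item Since the sum runs over $\Z$, the coincidence of past and future \cite[Proposition 10]{AA} requires no further recurrence argument.
\end{itemize}

Summing over the images of a wandering set is a classical idea, due to Hopf \cite{Hopf30,Hopf37}. It underlies his decomposition of non-singular systems, for which see \cite{Kaimanovich} and \cite[Theorem A]{AP}. In the form used here on a leaf, it is the proof of his theorem that almost every orbit of a volume-preserving flow is recurrent or leaves every compact set. The contribution of this note is to use it as a direct route to the result of Allais and Arnaud; none of the cited results is assumed. The identities of Lemma \ref{lem:rt} are taken from \cite{AA} and proved again below. For the elementary item (2) of Proposition \ref{prop:CD}, we follow the reasoning of \cite{AA}.

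\subsection{A 2-dimensional example}
The summability of the Jacobians can be seen by hand in the dissipative example of \cite[Section 1.1]{AA}. On $\R^2/\Z^2$, take $\eta=\ud x$, $\omega=\ud x\wedge\ud y$ and $H=\sin(2\pi y)$. Then $\dot x=2\pi\cos(2\pi y)$ and $\dot y=\sin(2\pi y)$. Along an orbit with $0<y_0<\frac12$, the coordinate $y_t$ increases from $0$ to $\frac12$ and $e^{r_t}=\dot y_t/\dot y_0$. Hence $\int_\R e^{r_t}\,\ud t=1/(2\dot y_0)$ is finite.

\subsection{Structure of the article}
\begin{itemize}
\item Section \ref{se:prelim} contains the definitions and the two geometric facts that are used.
\item Section \ref{se:CD} proves the decomposition and then compares past and future.
\end{itemize}

\section{Preliminaries}\label{se:prelim}

\subsection{Conformal symplectic manifolds}
Throughout, $M$ is a closed manifold of dimension $2n\geq2$, and the forms and the Hamiltonian are smooth. We fix a closed $1$-form $\eta$ and write $\ud_\eta\sigma:=\ud\sigma-\eta\wedge\sigma$, so that $\ud_\eta^2=0$. We also fix a non-degenerate $2$-form $\omega$ with $\ud_\eta\omega=0$. The volume of a Borel set $E\subset M$ is $\vol(E):=\int_E\omega^n$. All volume forms on a manifold have the same null sets, and ``almost every'' refers to these.

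\subsection{Hamiltonian dynamics}
Fix $H:M\to\R$. Let $X$ be the vector field such that $\iota_X\omega=\ud_\eta H$, let $(\varphi_t)$ be its flow, and set
\[
r_t(x):=\int_0^t\eta(X)(\varphi_s(x))\,\ud s .
\]
As $\eta(X)$ is bounded, $t\mapsto r_t(x)$ is Lipschitz. To prove that it tends to $-\infty$, it is therefore enough to consider integer times.

\begin{lemma}\label{lem:rt}
For every $t\in\R$, we have $\varphi_t^*\omega=e^{r_t}\omega$ and $H\circ\varphi_t=e^{r_t}H$.
\end{lemma}

\begin{proof}
Cartan's formula and the definition of $X$ give
\begin{align*}
\cL_X\omega-\eta(X)\omega&=\ud_\eta(\iota_X\omega)+\iota_X(\ud_\eta\omega)=\ud_\eta^2H=0,\\
\cL_XH-\eta(X)H&=\ud_\eta H(X)=\omega(X,X)=0.
\end{align*}
Hence $e^{-r_t}\varphi_t^*\omega$ and $e^{-r_t}H\circ\varphi_t$ have zero derivative in $t$.
\end{proof}

\subsection{The invariant distribution $\cF$}
On the invariant open set $\{X\neq0\}$, the hyperplane field $\cF:=\ker\ud_\eta H$ is the $\omega$-orthogonal of $X$. It is integrable, because $\ud(\ud_\eta H)=\eta\wedge\ud_\eta H$. As in \cite{AA}, a {\sl leaf} means a leaf of the resulting foliation of $\{X\neq 0\}$. Since $X$ is tangent to $\cF$, the flow preserves each leaf.

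The next lemma is the usual construction of the Liouville measure on an energy level.

\begin{lemma}\label{lem:leaf}
On every leaf $\Sigma\subset\{H\neq0\}$, the flow preserves a volume form $\mu$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the restriction of $\omega/H$ to $\Sigma$. It is invariant by Lemma \ref{lem:rt}, and its kernel is $\R X$ because $T\Sigma$ is the $\omega$-orthogonal of $X$. Choose a $1$-form $\beta$ on $\Sigma$ with $\beta(X)=1$. Then $\mu:=\beta\wedge\Omega^{n-1}$ is a volume form. Since $X$ does not vanish, $\mu$ is the only form of top degree with $\iota_X\mu=\Omega^{n-1}$. The flow preserves $X$ and $\Omega$, so it preserves $\mu$.
\end{proof}

\section{The decomposition of the phase space}\label{se:CD}

\subsection{Conservative points and recurrent points}
Let $\omega(x)$ denote the $\omega$-limit set of $x$, and put
\[
\cD_+:=\Big\{x\in M\ \Big|\ \lim_{t\to+\infty}|r_t(x)|=+\infty\Big\},\qquad
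\cC_+:=M\setminus\cD_+ .
\]
The set of positively recurrent points is $\cR_+:=\{x\in M\ |\ x\in\omega(x)\}$. We call a Borel set $W\subset M$ {\sl wandering} if the sets $\varphi_k(W)$, $k\in\Z$, are pairwise disjoint.

\begin{lemma}\label{lem:cover}
The set $M\setminus\cR_+$ is covered by countably many wandering sets.
\end{lemma}

\begin{proof}
For $B$ in a countable basis of open sets, let $W_B:=B\setminus\bigcup_{k\geq1}\varphi_{-k}(B)$. For $k\geq1$, the set $\varphi_k(W_B)$ misses $B\supset W_B$, so $W_B$ is wandering. A point $x\notin\cR_+$ is neither periodic nor in $\omega(x)$, so it lies outside the closure of $\{\varphi_k(x)\ |\ k\geq1\}$. It thus belongs to some $W_B$.
\end{proof}

\begin{proposition}[Allais--Arnaud]\label{prop:CD}
The following statements hold.
\begin{enumerate}
\item The sets $\cC_+$ and $\cR_+$ differ by a set of zero volume.
\item For every $x\in\cD_+$, we have $\omega(x)\subset\{H=0\}$. The set $\cD_+\cap\{H=0\}$ has zero volume, and $\lim_{t\to+\infty}r_t(x)=-\infty$ for every $x\in\cD_+\cap\{H\neq0\}$.
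\item For every $x\in\cD_+$, each neighbourhood of $\omega(x)$ contains a loop $\gamma$ with $\int_\gamma\eta\neq0$. In particular, $\omega(x)$ is infinite.
\item Let $\Sigma\subset\{H\neq0\}$ be an embedded leaf whose inclusion into $\{H\neq0\}$ is proper. Then $\cC_+\cap\Sigma$ and $\cR_+\cap\Sigma$ differ by a set of zero volume in the $(2n-1)$-dimensional manifold $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2), which gives the easy halves of (1) and (4).

\smallskip\noindent
{\sl Proof of} (2). Let $x\in\cD_+$, and recall that $H(\varphi_t(x))=e^{r_t(x)}H(x)$. If $H(x)\neq0$, then $r_t(x)$ is bounded above because $H$ is bounded, so $r_t(x)\to-\infty$. Thus $H(\varphi_t(x))\to0$ whether or not $H(x)$ vanishes, and $\omega(x)\subset\{H=0\}$. A common zero of $H$ and $\ud H$ is a zero of $X$, so its winding is zero. Hence $\cD_+\cap\{H=0\}$ lies in the hypersurface $\{H=0,\ \ud H\neq0\}$, which has zero volume.

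\smallskip
By (2), the set $\cD_+\cap\cR_+$ is contained in $\cD_+\cap\{H=0\}$, so it has zero volume and does not meet $\Sigma$. For (1) and (4), it remains to prove that almost every non-recurrent point of $M$, respectively of $\Sigma$, is in $\cD_+$. By Lemma \ref{lem:cover}, it suffices to show that almost every point of $W$, respectively of $W\cap\Sigma$, is in $\cD_+$, where $W$ is any wandering set.

\smallskip\noindent
{\sl Proof of} (1). By monotone convergence and the identity $\varphi_k^*\omega^n=e^{nr_k}\omega^n$,
\begin{equation}\label{eq:sum}\tag{$*$}
\int_W\sum_{k\in\Z}e^{nr_k}\,\omega^n=\sum_{k\in\Z}\vol(\varphi_k(W))\leq\vol(M)<+\infty .
\end{equation}
So the series converges at almost every $x\in W$. At such a point, $r_t(x)\to-\infty$ as $t\to\pm\infty$.

\smallskip\noindent
{\sl Proof of} (4). Regard the form $\mu$ of Lemma \ref{lem:leaf} as an invariant positive measure on $\Sigma$. For each integer $j\geq1$, the set $K_j:=\Sigma\cap\{|H|\geq1/j\}$ is compact by properness, so
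\[
\int_{W\cap\Sigma}\sum_{k\in\Z}\mathbf 1_{K_j}\circ\varphi_k\,\ud\mu
=\sum_{k\in\Z}\mu(K_j\cap\varphi_k(W))\leq\mu(K_j)<+\infty .
\]
Hence, for almost every $x\in W\cap\Sigma$, the sequence $(\varphi_k(x))_{k\in\Z}$ visits each $K_j$ finitely many times. This means that $e^{r_k(x)}H(x)=H(\varphi_k(x))\to0$ as $k\to\pm\infty$. Since $H(x)\neq0$, we again get $r_t(x)\to-\infty$ as $t\to\pm\infty$.

\smallskip\noindent
{\sl Proof of} (3). Suppose that $\eta$ has zero integral on every loop in some open neighbourhood $V$ of $\omega(x)$. Then $\eta=\ud f$ on $V$. Since $M$ is compact, there is $T$ such that $\varphi_t(x)\in V$ for all $t\geq T$, and then
\[
r_t(x)=r_T(x)+f(\varphi_t(x))-f(\varphi_T(x)).
\]
Choose $t_i\to+\infty$ such that $\varphi_{t_i}(x)$ converges. The limit is in $\omega(x)\subset V$, so $r_{t_i}(x)$ converges in $\R$ and $x\notin\cD_+$. This proves the first claim. The second follows, because a finite set has a neighbourhood made of disjoint balls, on which $\eta$ is exact.
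\end{proof}

The proof also shows that the winding of a typical dissipative point cannot diverge too slowly.

\begin{corollary}
For almost every $x\in\cD_+$, the sum $\sum_{k\in\Z}e^{nr_k(x)}$ is finite.
\end{corollary}

\begin{proof}
Almost every point of $\cD_+$ lies outside $\cR_+$. Apply Lemma \ref{lem:cover} and \eqref{eq:sum}.
\end{proof}

\subsection{Past and future}
Define $\cD_-$ and $\cC_-$ in the same way as $\cD_+$ and $\cC_+$, with $t\to-\infty$.

\begin{corollary}[{\cite[Proposition 10]{AA}}]
The sets $\cC_+$ and $\cC_-$ agree almost everywhere in $M$, and almost everywhere in each leaf $\Sigma$ as in Proposition \ref{prop:CD}.
\end{corollary}

\begin{proof}
In $M$ as well as in $\Sigma$, we have shown that almost every point of $\cD_+$ lies outside $\cR_+$, and that almost every point outside $\cR_+$ satisfies $r_t\to-\infty$ in both time directions. So $\cD_+\setminus\cD_-$ is negligible. Replacing $H$ by $-H$ reverses the flow, keeps the leaves, and exchanges $\cD_+$ with $\cD_-$. So $\cD_-\setminus\cD_+$ is negligible too.
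\end{proof}

\end{document}
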